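# Network bargaining with general capacities: a cubic algorithm, unequal powers, and a sharp convergence threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farczadi, Georgiou and Könemann proved that a balanced solution of a network bargaining game with general capacities can be computed in polynomial time from a maximum-weight c-matching. We strengthen this in three ways. We give an O(nm + n² log n) algorithm, whatever the capacities. We extend exact polynomial-time solvability to arbitrary unequal bargaining powers, using the recent fixed-point algorithm for ℓ∞-nonexpansive maps. Finally, for two-sided markets we determine exactly the sets of power ratios for which plain repeated renegotiation already converges in polynomial time.

## 1. Model and results

Let $G=(V,E)$ be a simple graph with $n$ vertices (agents), $m$ edges and no isolated vertices. It has rational weights $w_e\ge0$ and integer capacities $c_u\ge1$. Put $W=\max_e w_e$.

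A *c-matching* is a set $M$ of edges (contracts) with at most $c_u$ edges at each $u$. Agent $u$ is *saturated* if it has exactly $c_u$. A *solution* $(M,z)$ assigns shares $z_{uv},z_{vu}\ge0$ with $z_{uv}+z_{vu}=w_{uv}$ to each $uv\in M$. Define

$$y_u=\begin{cases}\min_{uv\in M}z_{uv}&u\text{ saturated},\\0&\text{otherwise},\end{cases}\qquad \alpha_u=\max\Big(0,\max_{uv\in E\setminus M}(w_{uv}-y_v)\Big).$$

The solution is *stable* if $z_{uv}\ge\alpha_u$ for every share and $\alpha_u=0$ for every unsaturated $u$. Equivalently,

$$y_u+y_v\ge w_{uv}\qquad(uv\in E\setminus M).\tag{1}$$

Bargaining powers are rationals $r_{uv}\in(0,1)$ with $r_{uv}+r_{vu}=1$. Put $\bar\alpha_u=\alpha_u$ if $u$ is saturated and $\bar\alpha_u=0$ otherwise, so that $\bar\alpha=\alpha$ on stable solutions. The *renegotiation map*, defined also when some shares are negative, is

$$F(z)_{uv}=\bar\alpha_u+r_{uv}(w_{uv}-\bar\alpha_u-\bar\alpha_v).$$

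It can be evaluated in $O(m)$ operations. A solution is *r-balanced* if it is stable and $F(z)=z$. It is *balanced* if this holds with $r\equiv1/2$.

### Previous results

**Equal powers.** Kleinberg and Tardos [2] gave a polynomial algorithm for unit capacities. Farczadi, Georgiou and Könemann [1] reduced general capacities, given $M$, to a unit-capacity instance on $C=\sum_u c_u$ vertices. They deduced that a balanced solution exists exactly when a stable one does.

The best explicit running time I know is $O(C^4)$. It comes from combining that reduction with the nucleolus algorithms of [4, 5], via the correspondence in [3]. This is $O(n^4)$ for unit capacities and can reach order $n^8$ in general.

**Unequal powers.** Bayati et al. [6] introduced $r$-balanced ("unequal division") solutions and characterized their existence. They observed that the known exact algorithms do not extend, and that their dynamics can take exponential time even when sellers are only slightly stronger than buyers. Kanoria [7] showed that a damped iteration of $F$ satisfies the balance equations up to $\varepsilon W$ after $O(\varepsilon^{-2})$ rounds.

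**Fixed points.** In 2026 OpenAI obtained a polynomial-time algorithm, of high degree, for approximate fixed points of ℓ∞-nonexpansive maps; see [8, 9]. It also solves simple stochastic games.

### New results

As in [1], a maximum-weight c-matching $M$ is given. One can be found in strongly polynomial time.

**Theorem 1.** For any graph and capacities, $O(nm+n^2\log n)$ arithmetic operations on numbers of polynomial length suffice to compute a balanced solution $(M,z)$, or to decide that no stable solution exists.

This improves the previous bound even for unit capacities.

**Theorem 2.** For any graph, capacities and bargaining powers, one can in polynomial time compute an exact $r$-balanced solution $(M,z)$, or decide that no stable solution exists. The number of arithmetic operations is polynomial in $m$ and the encoding length of $r$, independently of the weights and capacities.

A *two-sided market* is an instance with a bipartition $V=A\cup B$. The *ratio* of an edge $ab$, with $a\in A$ and $b\in B$, is $\gamma_{ab}=r_{ba}/r_{ab}$. For a set $\Gamma$ of positive rationals, consider the condition

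$$\gamma\ln\gamma\ \ge\ \frac{\ln\gamma'}{\gamma'}\qquad\text{for all }\gamma,\gamma'\in\Gamma.\tag{$\star$}$$

This condition is unchanged by exchanging the sides, which inverts all ratios. It forces $\Gamma=\{1\}$, $\inf\Gamma>1$, or $\sup\Gamma<1$. So under $(\star)$ we may name the sides so that all ratios are at least 1.

**Theorem 3.**

**(a)** Suppose the ratios of a two-sided market with arbitrary capacities are at least 1 and satisfy $(\star)$. Let $k=|M|$ and $\rho=\ln\gamma_{\max}/\ln\gamma_{\min}$, with $\rho=1$ if all ratios equal 1. Start from the split $z^0$ that gives $A$ nothing, and put $z^{t+1}=F(z^t)$. Then there is an $r$-balanced solution $(M,z^*)$ with

$$\|z^t-z^*\|_\infty\le W\,2^{-\lfloor t/\lceil 8k^2\rho^2\rceil\rfloor}.$$

If the weights are integers and the powers have denominators at most $Q$, then $z^*$ is recovered exactly after $O\big(k^2\rho^2(\log(2+W)+k\log Q)\big)$ rounds.

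**(b)** Suppose $\Gamma$ violates $(\star)$. Then there are arbitrarily large two-sided markets with unit capacities, ratios in $\Gamma$, $O(n)$-bit integer weights and a unique $r$-balanced solution $z^*$, in which $\|z^t-z^*\|_\infty\ge1/2$ for $2^{\Omega(n)}$ rounds. This holds whichever side starts with nothing. Moreover, solving simple stochastic games reduces in polynomial time to computing $r$-balanced solutions of two-sided unit-capacity markets with ratios in $\Gamma$.

Thus, for fixed $\Gamma$, renegotiation from an extreme split reaches accuracy $\varepsilon$ in time polynomial in the input length and $\log(1/\varepsilon)$ **if and only if** $(\star)$ holds.

The condition holds for every single ratio, and then $\rho=1$. It also holds whenever $B$ has power at least $4/7$ on every edge, since $\frac43\ln\frac43>1/e=\max_\gamma(\ln\gamma)/\gamma$. It fails for $\{5/4,2\}$.

Theorem 2 is a reduction to the 2026 fixed-point algorithm. By Theorem 3(b), any proof of it must be strong enough to solve simple stochastic games. Theorems 1 and 3 do not use that algorithm.

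## 2. Two standard facts

**Lemma 4.** Stable solutions use maximum-weight c-matchings. If a stable solution exists, every maximum-weight c-matching carries one. Every two-sided market has one.

*Proof.* Let $y\ge0$ and $\tau_{uv}=\max(0,w_{uv}-y_u-y_v)$. Every c-matching $M$ satisfies

$$w(M)\le\sum_{uv\in M}(y_u+y_v+\tau_{uv})\le\sum_uc_uy_u+\sum_{e\in E}\tau_e.$$

If $y$ comes from a stable solution, equality holds for its c-matching. That c-matching is therefore maximum, and equality holds for every maximum one. In a bipartite graph, a $y$ giving equality exists by LP duality and total unimodularity.

Equality forces $w_{uv}=y_u+y_v+\tau_{uv}$ on $M$, $\tau=0$ off $M$, and $y_u=0$ at unsaturated agents. Hence $z_{uv}=y_u+\tau_{uv}/2$ is stable. ∎

**Lemma 5.** An isolated fixed point of an ℓ∞-nonexpansive map $\mathbb R^d\to\mathbb R^d$ is its only fixed point.

*Proof.* Let $x,x'$ be fixed points at distance $D>0$, and let $0<s<D$. The intersection of the closed balls $B(x,s)$ and $B(x',D-s)$ is nonempty, compact, convex and invariant. By Brouwer's theorem it contains a fixed point, necessarily at distance exactly $s$ from $x$. So $x$ is not isolated. ∎

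## 3. Equal powers: proof of Theorem 1

We raise surpluses uniformly, as in [2], using the parametric shortest-path technique of Karp–Orlin and Young–Tarjan–Orlin [11]. The new ingredient is a system with one variable per agent, instead of one per unit of capacity.

### 3.1 A compact system

Let $t\in\mathbb R_{\ge0}^V$ vanish on unsaturated agents. Let $P(t)$ be the set of $q\in\mathbb R^V$ satisfying

- (L1) $q_u\ge t_u$ for all $u$;
- (L2) $q_u+q_v\ge w_{uv}+\max(t_u,t_v)$ for $uv\in E\setminus M$;
- (U1) $q_u\le0$ for unsaturated $u$;
- (U2) $q_u+q_v\le w_{uv}-|t_u-t_v|$ for $uv\in M$.

The vector $y$ of a stable solution on $M$ lies in $P(0)$. So if $P(0)$ is empty, Lemma 4 shows that no stable solution exists.

Call a saturated agent $u$ *settled* at $q\in P(t)$ if both of the following hold:

1. (L1) is tight at $u$, or (L2) is tight for some edge $uv$ with $t_v\le t_u$.
2. (U2) is tight for some edge $uv$ with $t_v\le t_u$.

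**Lemma 6.** Suppose all saturated agents are settled at $q\in P(t)$. Put $b_u=q_u-t_u$ and $z_{uv}=(w_{uv}+b_u-b_v)/2$ for $uv\in M$. Then $(M,z)$ is balanced.

*Proof.* By (U2),

$$2(z_{uv}-q_u)=w_{uv}-q_u-q_v-(t_u-t_v)\ge0,$$

with equality for the edge in condition 2. Also $q_u=0$ for unsaturated $u$. Thus $z\ge0$ and $y=q$, and (L2) gives stability.

By (L1) and (L2), $\alpha_u\le b_u$. Equality holds for saturated agents by condition 1, and both sides are zero for unsaturated agents. Hence $F(z)=z$. ∎

Build a digraph with nodes $u^+,u^-$ for $u\in V$ and the following arcs.

| Constraint | Arcs | Length |
|---|---|---|
| L1 | $u^+\to u^-$ | $-2t_u$ |
| L2 | $u^+\to v^-$, $v^+\to u^-$ | $-w_{uv}-\max(t_u,t_v)$ |
| U1 | $u^-\to u^+$ | $0$ |
| U2 | $u^-\to v^+$, $v^-\to u^+$ | $w_{uv}-\lvert t_u-t_v\rvert$ |

A potential $\pi$ is *feasible* if $\pi(j)-\pi(i)\le\ell_{ij}$ for every arc $(i,j)$, where $\ell_{ij}$ is its length. Each $q\in P(t)$ gives the feasible potential $\pi(u^\pm)=\pm q_u$. Conversely, each feasible potential gives the point $q_u=(\pi(u^+)-\pi(u^-))/2$ of $P(t)$.

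So $P(t)$ is nonempty exactly when there is no negative cycle. The constraints on a cycle of length zero are tight at every point of $P(t)$.

### 3.2 The algorithm

Assume $P(0)\ne\emptyset$. Initially the saturated agents are *active*, and the others are *frozen* with $t_u=0$. Active agents have $t_u=\lambda$, where $\lambda$ increases from 0. Frozen agents keep their values, which are at most $\lambda$.

Between freezings, each arc length decreases at a constant rate $\kappa\in\{0,1,2\}$. A positive rate requires an active endpoint.

Raise $\lambda$, without creating a negative cycle, until some zero-length cycle has positive total rate. Freeze all active agents on that cycle, and repeat. While some agent $u$ is active, $\lambda$ cannot grow indefinitely, because $\lambda\le q_u\le w_{uv}$ for $uv\in M$. So after at most $n$ freezings, no agent is active.

Once its agents are frozen, a cycle keeps length zero. It alternates between L-arcs and U-arcs, and its newly frozen agents have the largest $t$-value on it. They are saturated, so their U-arcs are of type U2. Hence they are settled at every point of the final $P(t)$, and Lemma 6 gives a balanced solution.

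### 3.3 Running time

Add a source with a zero-length arc to every node. In $O(nm)$ operations, Bellman–Ford finds at $\lambda=0$ either a negative cycle or a shortest-path tree. We maintain such a tree.

Let $D_i(\lambda)$ be the length of the tree path to $i$, stored as an affine function. Let $K_i\in[0,4n]$ be its total rate. The reduced length $D_i+\ell_{ij}-D_j\ge0$ of an arc decreases at rate $K_i+\kappa_{ij}-K_j$. If this rate is positive, the arc's *key* is the value of $\lambda$ at which its reduced length vanishes. Otherwise its key is $\infty$.

Take an arc $(i,j)$ of least key and raise $\lambda$ to that key, which is finite while some agent is active. There are two cases.

- If $j$ is an ancestor of $i$, the arc closes a zero-length cycle of positive rate. Freeze its active agents. Current lengths do not change, so the tree remains a shortest-path tree. Recompute all rates and keys in $O(m)$ operations.
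- Otherwise make $i$ the parent of $j$. We say that the nodes in the subtree of $j$ *move*. Their current distances are unchanged, and each of their rates $K$ increases by at least 1.

Freezing one agent changes the rates of at most four arcs on any tree path, so it changes each $K_i$ by at most 8. Hence each node moves at most $4n+8n=12n$ times.

Keep the nodes in a Fibonacci heap, keyed by the least key of an entering arc. For each moved node, scan its entering arcs and reinsert it. An arc from a moved node to an unmoved node keeps its reduced length while its rate increases. Its key can therefore only decrease, which costs $O(1)$ amortized. A move thus costs $O(\text{degree}+\log n)$, and the total is $O(nm+n^2\log n)$. The final distances form a feasible potential and give $q$.

Each freezing value lies in $[0,W]$. It is an integer combination of weights and earlier freezing values, divided by a positive integer at most $4n$. So the common denominator grows by a factor of at most $(4n)^n$ overall, and all stored coefficients and keys have polynomial length. ∎

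## 4. Arbitrary powers: proof of Theorem 2

We use two known results.

**Fixed-point theorem** (OpenAI; see [8], and [9, §3.3] for this form). Let $f:[-1,1]^d\to[-1,1]^d$ be ℓ∞-nonexpansive and computable to any requested precision in polynomial time. Then a rational $x$ with $\|f(x)-x\|_\infty\le2^{-h}$ can be found in time polynomial in $d$, $h$ and the evaluation cost.

**Frank–Tardos theorem** [10]. Given $w\in\mathbb Q^m$ and a positive integer $N$, one can compute an integer vector $\hat w$ of length $\mathrm{poly}(m,\log N)$ such that $\operatorname{sign}(b\cdot\hat w)=\operatorname{sign}(b\cdot w)$ for all integer $b$ with $\|b\|_1<N$. The algorithm runs in polynomial time and uses $\mathrm{poly}(m,\log N)$ arithmetic operations.

Let $f(z)_{uv}$ be $F(z)_{uv}$ clipped to $[0,w_{uv}]$. Regard $f$ as a map on $\mathbb R^M$, with one coordinate per contract. The functions $y_u$ and $\bar\alpha_u$ are 1-Lipschitz, and

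$$F(z)_{uv}=r_{vu}\bar\alpha_u+r_{uv}(w_{uv}-\bar\alpha_v).$$

Hence $F$ and $f$ are nonexpansive. Also, $f$ maps $[-W,W]^M$ into itself.

**Lemma 7.** If $M$ carries a stable solution $z^\circ$, then every fixed point $z$ of $f$ is $r$-balanced.

*Proof.* Put $\sigma_{uv}=z_{uv}-\bar\alpha_u$ and $\Delta_{uv}=z^\circ_{uv}-z_{uv}$. Then

$$F(z)_{uv}-z_{uv}=r_{uv}\sigma_{vu}-r_{vu}\sigma_{uv}.\tag{2}$$

Let $S=\{(u,v):uv\in M,\ \sigma_{uv}<0\}$.

*Claim.* If $(u,v)\in S$ and $\Delta_{uv}\le0$, then some $(b,b')\in S$ has $\Delta_{bb'}>-\Delta_{uv}$.

Indeed, $\bar\alpha_u>z_{uv}\ge0$. So $u$ is saturated, and some edge $ub\notin M$ satisfies

$$z_{uv}+y_b<w_{ub}\le z^\circ_{uv}+y^\circ_b.$$

Thus $y_b^\circ-y_b>-\Delta_{uv}\ge0$, and $b$ is saturated. Choose a contract $bb'$ with $z_{bb'}=y_b$. Then $\Delta_{bb'}\ge y_b^\circ-y_b$. Moreover $\bar\alpha_b\ge w_{ub}-z_{uv}>z_{bb'}$, so $(b,b')\in S$. This proves the claim.

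Suppose $S\ne\emptyset$, and choose $(u,v)\in S$ maximizing $\Delta_{uv}$. By the claim $\Delta_{uv}>0$, so $z_{uv}<w_{uv}$. Since $f(z)=z$, this forces $F(z)_{uv}\le z_{uv}$. Equation (2) then gives $(v,u)\in S$. But $\Delta_{vu}=-\Delta_{uv}$, so the claim applied to $(v,u)$ contradicts maximality.

Hence $\sigma\ge0$. This gives (1) on edges with a saturated endpoint. The remaining edges outside $M$ have weight zero, because $z^\circ$ is stable. So $z$ is stable.

Finally, $\sigma\ge0$ puts $F(z)_{uv}$ in $[\bar\alpha_u,w_{uv}-\bar\alpha_v]$. No clipping occurs, and $F(z)=z$. ∎

By Lemmas 4 and 7, it suffices to find an exact fixed point of $f$ and test it for stability. We use standard rounding and compression, as in [9].

A *pattern* specifies which term attains each minimum and maximum in the definition of $f$, including the clipping. The points where a pattern is valid form a polyhedron, on which $f$ is affine. Minimizing $\|f(x)-x\|_\infty$ over this polyhedron is a linear program of polynomial size. So there is an $h$, polynomial in the input length and independent of the pattern, such that every positive optimum exceeds $2^{-h}$.

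Apply the fixed-point theorem, after rescaling the cube, to find a point with residual at most $2^{-h}$. The linear program of its pattern has optimum zero. Solving it gives an exact fixed point.

It remains to remove the dependence on $w$. The fixed points with a given pattern form a polytope $\{x:Lx\le L'w\}$, where the matrices $L,L'$ do not depend on $w$. A vertex has the form $L_I^{-1}L'_Iw$ for a set $I$ of rows, and this point is feasible exactly when

$$(L'-LL_I^{-1}L'_I)\,w\ge0.$$

After clearing denominators, all these linear forms have coefficients of length polynomial in $m$ and the length of $r$.

Use Frank–Tardos to replace $w$ by a short vector $\hat w\ge0$ preserving all their signs. Solve the instance with weights $\hat w$, obtaining a pattern and a vertex basis $I$. Then $L_I^{-1}L'_Iw$ is a fixed point for the original weights. ∎

## 5. Fast convergence: proof of Theorem 3(a)

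We view renegotiation as a random-turn game, an idea due to Celis, Devanur and Peres [12]. Peres and Šunić [13] solved a related game with constant bias on unweighted graphs, by a different method.

### 5.1 A digraph of contracts

For $e=ab\in M$ with $a\in A$, put $x_e=z_{ab}$ and $p_e=r_{ab}=1/(1+\gamma_e)$. Form a digraph on $M\cup\{0\}$, with $x_0=w_0=0$. Let $M(u)$ be the set of contracts at $u$ if $u$ is saturated, and $\{0\}$ otherwise. The arcs and their lengths $d$ are:

- $(e,0)$ of length $0$ and $(0,e)$ of length $w_e$, for $e\in M$;
- $(e,e')$ of length $w_{e'}-w_{ab}$, for $ab\in E\setminus M$, $e\in M(a)$ and $e'\in M(b)$.

Discard loops at 0. By Lemma 4, they come from edges of weight zero.

From now on, $u$ and $v$ denote nodes of this digraph. The *slack* of an arc $(u,v)$ is $d_{uv}+x_u-x_v$. The vector $x$ is a stable solution exactly when all slacks are nonnegative.

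Let $i_v$ and $o_v$ be the least slacks of arcs entering and leaving $v$. For $v=ab$ we have $o_v=z_{ab}-\bar\alpha_a$ and $i_v=z_{ba}-\bar\alpha_b$. Therefore

$$\begin{aligned}F(x)_v&=x_v+p_vi_v-(1-p_v)o_v\\&=p_v\min_{(u,v)}(x_u+d_{uv})+(1-p_v)\max_{(v,u)}(x_u-d_{vu}).\end{aligned}\tag{3}$$

So $F$ is monotone and nonexpansive, and $F(x)=x$ means $i_v=\gamma_vo_v$ for all $v\ne0$.

A *selection* chooses one entering and one leaving arc at each $v\ne0$. It is *tight* at $x$ if these arcs attain $i_v$ and $o_v$. A selection defines a Markov chain absorbed at 0. From $v$, the chain makes an *in-move* to the tail of the entering arc with probability $p_v$. Otherwise it makes an *out-move* to the head of the leaving arc.

Assume for now that all ratios exceed 1. Put $\lambda=\ln\gamma_{\min}$ and $\Lambda=\ln\gamma_{\max}$.

### 5.2 The key estimate

**Lemma 8.** For arbitrary arc lengths, let $x$ be a fixed point of (3) with all slacks positive. Under $(\star)$, the chain of any selection tight at $x$ has expected absorption time at most $T=4k^2\rho$ from every node.

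*Proof.* By $(\star)$, there is $c>0$ with $(\ln\gamma_v)/\gamma_v\le c\le\gamma_v\ln\gamma_v$ for all $v$. Define

$$\phi_v=p_v(\ln i_v+c)+(1-p_v)\ln o_v=\ln o_v+\frac{\ln\gamma_v+c}{1+\gamma_v}.$$

The two bounds on $c$ give

$$\ln o_v\le\phi_v\le\min(\ln o_v+c,\ \ln i_v).\tag{4}$$

An in-move from $v$ to $u\ne0$ has $o_u\le i_v$, and an out-move has $i_u\le o_v$. Consequently,

$$\phi_u\le\ln i_v+c\ \text{ after an in-move},\qquad \phi_u\le\ln o_v\ \text{ after an out-move}.\tag{5}$$

Also, every move increases $\ln o$ by at most $\Lambda$, and every out-move decreases it by at least $\lambda$.

Fix $v\neq0$. Let $U$ be the set of nodes from which the chain can reach $v$, including $v$ itself. Each $u\in U$ can reach $v$ in at most $k-1$ moves. Since $\phi_v\le\ln o_v+\Lambda$, it follows that $\ln o_u\ge\phi_v-k\Lambda$. Put

$$g(s)=1+\frac{s-\phi_v}{k\Lambda},\qquad h(u)=\begin{cases}g(\phi_u)&u\in U,\\0&\text{otherwise}.\end{cases}$$

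For $u\in U$, both $g(\ln o_u)$ and $g(\ln i_u+c)$ are nonnegative. By (5), they bound $h$ after an out-move and an in-move respectively. Their weighted average is $h(u)$. Outside $U$, the chain stays outside $U$.

Thus $h$ is a nonnegative supermartingale along the chain, with $h(v)=1$. The probability of ever reaching $v$ from $u$ is therefore at most $h(u)$.

Now start at $v$. With probability at least $1/4$, the chain makes two consecutive out-moves or is absorbed by the first. It does not revisit $v$ during these moves. Afterwards it is either absorbed or, by (4) and (5), at a node $u$ with $\phi_u\le\phi_v-\lambda$. There $h(u)\le1-1/(k\rho)$.

So the probability of never returning to $v$ is at least $1/(4k\rho)$. The expected number of visits to $v$ is at most $4k\rho$. Summing over $v$ proves the lemma. ∎

### 5.3 A path of strict subsolutions

Lemma 8 concerns only fixed points. To control the iteration far from a fixed point, add $\delta>0$ to every arc length. This replaces $F$ by

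$$F^\delta=F-\delta\mu,\qquad \mu_v=1-2p_v=\tanh\!\big(\tfrac12\ln\gamma_v\big)>0.$$

Concavity of $\tanh$ on $[0,\infty)$ gives $\mu_{\max}/\mu_{\min}\le\rho$.

**Lemma 9.** For each $\delta>0$, the map $F^\delta$ has a unique fixed point $x(\delta)$. There is a stable fixed point $x^*$ of $F$ such that

$$x^*-T\mu_{\max}\delta\,\mathbf 1\le x(\delta)\le x^*\qquad\text{for all }\delta>0.\tag{6}$$

*Proof.* In this proof, slacks refer to the lengths $d+\delta$. A stable solution $x^\circ$ of the original market has all slacks positive.

*Existence.* The vectors with nonnegative slacks form a nonempty polytope. At such a vector, $F^\delta$ lowers $x_u$ by at most $o_u$ and raises $x_v$ by at most $i_v$. Hence $(\mathrm{id}+F^\delta)/2$ preserves the polytope, as observed in [7]. Brouwer's theorem gives a fixed point.

*Positive slacks.* Let $x$ be any fixed point, and put $\xi=x-x^\circ$, with $\xi_0=0$. Suppose that

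$$S=\{v\neq0:o_v\le0\}=\{v\neq0:i_v\le0\}$$

is nonempty. An arc $(u,v)$ of nonpositive slack has both ends in $S\cup\{0\}$ and satisfies $\xi_u<\xi_v$.

A maximizer of $\xi$ on $S$ has such a leaving arc, which must end at 0. Thus $\max_S\xi<0$. A minimizer and its entering arc similarly give $\min_S\xi>0$. This contradiction shows that all slacks are positive.

*Uniqueness.* Let $\pi$ be a selection tight at a fixed point $x$, with transition matrix $P_\pi$ on $M$. By (3),

$$x=P_\pi x+b_\pi-\delta\mu,$$

where $b_\pi$ does not depend on $\delta$. By Lemma 8, $(I-P_\pi)^{-1}$ exists, is nonnegative, and has row sums at most $T$. So $x$ equals

$$x_\pi(\delta)=(I-P_\pi)^{-1}(b_\pi-\delta\mu).\tag{7}$$

There are finitely many selections, hence finitely many fixed points. Lemma 5 gives uniqueness.

*Dependence on $\delta$.* For each selection arising above, the set of $\delta>0$ for which $\pi$ is tight at $x_\pi(\delta)$ is an interval, closed in $(0,\infty)$. On it, $x(\delta)=x_\pi(\delta)$. These finitely many intervals cover $(0,\infty)$.

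Thus $x(\delta)$ is continuous and piecewise affine, with coordinate slopes in $[-T\mu_{\max},0]$. Its limit $x^*$ as $\delta\downarrow0$ satisfies (6). By continuity, $x^*$ is a stable fixed point of $F$. ∎

### 5.4 The convergence rate

Since $x^0=0\le x^*$, monotonicity gives $x^t\le x^*$ for all $t$. Suppose $x^t\ge x^*-D\mathbf 1$ with $D>0$, and put $\delta=D/(2T\mu_{\max})$. By (6), $x^t\ge x(\delta)-D\mathbf 1$.

For every $s\ge0$, nonexpansiveness gives

$$F(x(\delta)-s\mathbf 1)\ge F(x(\delta))-s\mathbf 1\ge x(\delta)-\max(0,s-\delta\mu_{\min})\mathbf 1.$$

By monotonicity, after

$$\left\lceil\frac{D}{\delta\mu_{\min}}\right\rceil\le\lceil2T\rho\rceil=\lceil8k^2\rho^2\rceil$$

further rounds, the iterate is at least $x(\delta)\ge x^*-(D/2)\mathbf 1$. The error is initially at most $W$ and never increases. This proves the stated bound.

For exact recovery, note that $x^*=x_\pi(0)$ for some selection in (7). Multiply row $v$ of $(I-P_\pi)x^*=b_\pi$ by the denominator of $p_v$. The result is a nonsingular integer system whose matrix has rows of ℓ₁-norm at most $2Q$. So the coordinates of $x^*$ have denominators at most $(2Q)^k$. Continued fractions recover them once the error is below $\frac12(2Q)^{-2k}$.

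Finally, suppose all ratios equal 1. Apply the result to a common ratio $\gamma>1$, for which $\rho=1$. Let $\gamma\downarrow1$ along a sequence on which the selection $\pi$ defining $x^*$ is constant. Absorption of its chain depends only on the selected arcs, so $I-P_\pi$ remains invertible at $\gamma=1$. Both $x^*$ and each iterate converge, and all conclusions pass to the limit. ∎

## 6. Sharpness: proof of Theorem 3(b)

### 6.1 Realizing games as markets

A *coin game* has a finite node set $N$. Each node $v$ has a ratio $\gamma_v$ and nonempty successor sets $\mathrm{In}(v)$ and $\mathrm{Out}(v)$. A successor is a node or a terminal with payoff 0 or 1.

With probability $p_v=1/(1+\gamma_v)$, Min moves from $v$ to a member of $\mathrm{In}(v)$. Otherwise Max moves to a member of $\mathrm{Out}(v)$. The game is *stopping* if play ends almost surely under all positional strategies.

It is standard [14] that a stopping game has optimal positional strategies, and that its value vector is the unique fixed point of

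$$\Phi(x)_v=p_v\min_{u\in\mathrm{In}(v)}x_u+(1-p_v)\max_{u\in\mathrm{Out}(v)}x_u,$$

where terminals are held at their payoffs.

Call the game *levelled* if no node is its own successor and there are rational levels $s_v>0$ such that, for nonterminal successors,

$$\gamma_us_u<s_v\quad(u\in\mathrm{Out}(v)),\qquad s_u<\gamma_vs_v\quad(u\in\mathrm{In}(v)).\tag{8}$$

**Lemma 10.** From a levelled stopping game and its levels, one can construct in polynomial time a two-sided unit-capacity market using only the ratios $\gamma_v$. After a translation of coordinates, its unique $r$-balanced solution is the value vector, and $F=\Phi$ on $[-2,2]^N$.

*Proof.* Scale the levels so that all $s_v$ and $\gamma_vs_v$ are integer multiples of 10. Let $R$ exceed the largest of them by 10.

For each node $v$, create an edge $a_vb_v$ of weight $2R$ and ratio $\gamma_v$. These edges form $M$. Write their shares as $R+x_v$ and $R-x_v$. Add the following edges, giving them any of the available ratios.

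| Successor of $v$ | Edge | Weight | Slack |
|---|---|---|---|
| node $u\in\mathrm{Out}(v)$ | $a_vb_u$ | $2R-s_v$ | $s_v+x_v-x_u$ |
| node $u\in\mathrm{In}(v)$ | $a_ub_v$ | $2R-\gamma_vs_v$ | $\gamma_vs_v+x_u-x_v$ |
| payoff $g$ in $\mathrm{Out}(v)$ | $a_v$ to a new leaf | $R-s_v+g$ | $s_v+x_v-g$ |
| payoff $g$ in $\mathrm{In}(v)$ | $b_v$ to a new leaf | $R-\gamma_vs_v-g$ | $\gamma_vs_v+g-x_v$ |

By (8), no edge is created twice.

On $[-2,2]^N$, each slack is within 4 of its leading term. By (8), an edge at $a_v$ created by another node has leading term at least $s_v+10$. Likewise, an edge at $b_v$ created by another node has leading term at least $\gamma_vs_v+10$. Neither these edges nor the nonnegativity slacks $R\pm x_v$ attain the minima. Therefore

$$o_v=s_v+x_v-\max_{u\in\mathrm{Out}(v)}x_u,\qquad i_v=\gamma_vs_v+\min_{u\in\mathrm{In}(v)}x_u-x_v.$$

Since $p_v\gamma_v=1-p_v$, equation (3) gives $F=\Phi$ on this box.

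The value vector lies in the interior of the box, so it is an isolated fixed point of $F$. By Lemma 5, it is the only one. All its shares and slacks are positive, so it is stable and $M$ is the unique maximum-weight matching. Lemma 4 excludes stable solutions on other matchings. ∎

### 6.2 A relay

We now show that when $(\star)$ fails, the level constraints (8) are no real restriction.

Fix $\gamma,\gamma'\in\Gamma$ and $c$ with $\gamma\ln\gamma<c<(\ln\gamma')/\gamma'$. All constants below depend only on these numbers. Put

$$\eta=\min\left(\frac{c-\gamma\ln\gamma}{1+\gamma},\ \frac{\ln\gamma'-\gamma'c}{1+\gamma'}\right)>0.$$

Choose a rational $q>1$ with $\ln q\le\eta/2$, and with $\ln q<|\ln g|$ for each $g\in\{\gamma,\gamma'\}\setminus\{1\}$.

For $j\in\mathbb Z$, create nodes $O_j$ of ratio $\gamma$ and $I_j$ of ratio $\gamma'$, both of level $q^j$. A node of level $s$ and ratio $g$ has one successor of each kind:

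- its Out-successor is $O_j$ for the largest $j$ with $\gamma q^j<s$;
- its In-successor is $I_j$ for the largest $j$ with $q^j<gs$.

Then (8) holds. By the choice of $q$, no node is its own successor.

Define $\psi(O_j)=\ln(\gamma q^j)$ and $\psi(I_j)=\ln(q^j)+c$. From a node of level $s$ and ratio $g$, the expected next value of $\psi$ is at least

$$\ln s+\frac{\ln g+c}{1+g}-\ln q.$$

For both kinds of node, this exceeds the current value by at least $\eta-\ln q\ge\eta/2$.

The increments of $\psi$ are bounded. Hence the walk leaves every bounded range of indices almost surely. By the inequality $e^{-a}\le1-a+a^2$ for $|a|\le1$, the process $e^{-\theta\psi}$ is a supermartingale for a small constant $\theta>0$. So the walk from $O_0$ reaches an index below $-J$ with probability $2^{-\Omega(J)}$.

Fix a rational $S>\max(\gamma,1/\gamma)$. A *main node* has ratio $\gamma$ and level $S$. The *relay to a main node $v$* is a fresh copy of the nodes with $|j|\le J$, modified as follows:

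- successors with index above $J$ are replaced by $v$;
- successors with index below $-J$ are replaced by a terminal of payoff 0.

For large $J$, every node pointing to $v$ has $\min(s,gs)>\max(S,\gamma S)$, so (8) still holds. Since $\gamma<S$ and $1<\gamma S$, the entry $O_0$ may be a successor of either kind of any main node.

A walk entering the relay reaches $v$, except with a probability $\varepsilon_J\le2^{-\Omega(J)}$ of ending at the terminal. For large $J$ we have $\varepsilon_J>0$, because an in-move followed by an out-move takes $O_j$ to some $O_{j'}$ with $j'<j$.

Now take any coin game with all ratios equal to $\gamma$. Make its nodes main nodes, and replace each nonterminal successor $v$ by the entry of the relay to $v$. The result is levelled and stopping. It behaves like the original game, except that each move to a node instead ends play at payoff 0 with probability $\varepsilon_J$. Lemma 10 realizes it as a market with $O(J)$-bit integer weights.

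### 6.3 Exponentially slow renegotiation

Apply this construction to a single node $v$ with $\mathrm{In}(v)=\mathrm{Out}(v)=\{v\}$. The market has $n=\Theta(J)$ agents. All payoffs are zero, so its unique $r$-balanced solution is $x^*=0$.

If $A$ starts with nothing, then $x^0=-R\mathbf 1\le-\mathbf 1$. The map $\Phi$ preserves $[-1,1]^N$ and agrees there with $F$. Monotonicity gives

$$x_v^t\le\Phi^t(-\mathbf 1)_v=-\Pr(\text{play from $v$ survives $t$ moves})\le-1+t\varepsilon_J.$$

If $B$ starts with nothing, the same argument gives $x_v^t\ge1-t\varepsilon_J$. In both cases the error is at least $1/2$ for $t\le1/(2\varepsilon_J)$, which is $2^{\Omega(n)}$.

### 6.4 Simple stochastic games

A simple stochastic game has $h$ Max, Min and fair-coin vertices, each with two successors, and terminals of payoff 0 and 1. By [14], it suffices to treat stopping games, whose values have denominators at most $4^h$.

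Convert a vertex $v$ with successors $a,b$ into nodes of ratio $\gamma$ as follows.

- For a Max vertex, put $\mathrm{Out}(v)=\{a,b\}$ and $\mathrm{In}(v)=\{v\}$.
- For a Min vertex, put $\mathrm{In}(v)=\{a,b\}$ and $\mathrm{Out}(v)=\{v\}$.
- For a fair-coin vertex, use von Neumann's trick with two new nodes $v',v''$. The (In, Out) successors are $(v',v'')$ at $v$, $(v,a)$ at $v'$, and $(b,v)$ at $v''$.

This coin game is stopping, has the same values at the original vertices, and has at most $3h$ nodes. Let $p=\min(1,\gamma)/(1+\gamma)$. Under any positional strategies, the expected duration is at most $3h\,p^{-3h}$.

Inserting relays therefore changes each value by at most $3h\,p^{-3h}\varepsilon_J$. For a suitable $J=O(h)$, this is below $\frac12\,4^{-2h}$. Rounding the unique $r$-balanced solution of the resulting market, which has $O(h^2)$ agents, recovers the exact values. ∎
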